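\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The strong energy condition and the expansion rate of a cosmological compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cosmological compactification is a Lorentzian metric $\Omega^2(-dt^2+a(t)^2b)+h_t$, where the metric $h_t$ on a closed internal manifold and the warp factor $\Omega$ depend on time, and $a$ is the scale factor in Einstein frame. The no-go theorem of Gibbons and Maldacena--N\'u\~nez says that the strong energy condition forbids accelerated expansion if $\Omega$ and $h_t$ are static. We determine the possible late-time growth rates of $a$ when they are arbitrary. We prove that $a$ cannot grow faster than $t^{\beta_*}$, where $\beta_*$ is an explicit optimal exponent, equal to $(13+8\sqrt3)/23$ for compactifications from ten to four dimensions. In particular, no such universe is asymptotically de Sitter. We also prove that an event horizon in an indefinitely expanding universe forces the internal volume to be unbounded, and we find its least possible growth rate. No completeness or curvature bound is assumed. On a compact time interval, by contrast, every scale factor occurs.
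\end{abstract}

\tableofcontents

\section{Introduction}
Spacetimes with additional compact dimensions have been studied since the work of Kaluza and Klein. In cosmology one takes an interval $I=(t_-,T)$, a Riemannian manifold $(B^m,b)$, usually of constant curvature, and a closed connected manifold $F^n$, where $m\ge2$ and $n\ge1$. A \emph{cosmological compactification} is a smooth Lorentzian metric on $I\times B\times F$ of the form
\begin{equation}\label{eq:metric}
g=\Omega^2\left(-dt^2+a(t)^2b\right)+h_t ,
\end{equation}
where $h_t$ is a family of Riemannian metrics on $F$ and $\Omega$ is a positive function on $I\times F$. The splitting between $\Omega$ and the \emph{scale factor} $a>0$ is fixed by the \emph{Einstein frame condition}, which is part of the definition: the number
\begin{equation}\label{eq:frame}
v=\int_F\Omega^{m-1}\,d\mu^{h_t}
\end{equation}
does not depend on $t$. We say that $g$ satisfies the \emph{strong energy condition} (SEC) if $\Ric^g(V,V)\ge0$ for all timelike vectors $V$, and hence for all null vectors. Gibbons \cite{Gi} and Maldacena--N\'u\~nez \cite{MN} showed that the SEC excludes accelerated expansion when $\Omega$ and $h_t$ are static. The problem treated here is to decide which late-time expansion rates it allows when they are not.

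We write $d\mu^h$, $\Vol(h)$ and $\Delta^h=\dv\grad$ for the volume element, the volume and the Laplacian of a metric $h$. A dot denotes $\partial/\partial t$, and $N=m+n$. The lower dimensional universe $-dt^2+a^2b$ is said to have a future \emph{event horizon} if its comoving radius
\[
\chi(t)=\int_t^T\frac{dt'}{a(t')}
\]
is finite.

Let us first review the static case. If $\dot\Omega=0$ and $h_t=h$, then
\[
\Omega^{m-1}\Ric^g(\partial_t,\partial_t)=-m\frac{\ddot a}{a}\,\Omega^{m-1}+\frac1{m+1}\Delta^h\Omega^{m+1},
\]
and integration over $F$ gives $\ddot a\le0$. Townsend--Wohlfarth \cite{TW} found that a time-dependent internal metric permits a transient phase of acceleration. Townsend \cite{To} conjectured that compactifications of string or M-theory nevertheless never accelerate so as to produce an event horizon. Teo \cite{Te} proved this for a class of metrics with a single modulus; see \cite{ATW} for a recent form of the conjecture. Russo--Townsend \cite{RT1} then showed that the SEC alone does allow $a=t^\beta$ for some $\beta>1$. In their examples the internal space decompactifies, and within their ansatz $\beta$ is bounded above.

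Next we review what is gained by strengthening \eqref{eq:frame}. Suppose that $b$ is flat and that the density $\Omega^{m-1}d\mu^{h_t}$ itself is independent of $t$. The null Raychaudhuri equation then gives, for $H=\dot a/a$,
\begin{equation}\label{eq:pointwise}
\dot H+\frac{\dot\Omega^2}{\Omega^2}+\frac{\lvert\dot h_t\rvert^2}{4(m-1)}\le0 .
\end{equation}
So the de Sitter scale factor $a=e^{Ht}$ forces $\Omega$ and $h_t$ to be static, and it is excluded even on a short interval. Russo--Townsend \cite{RT2} rule out nonsingular time-dependent compactifications to exact de Sitter space more generally, by showing that the null energy condition drives them towards a singular metric. Other restrictions, under assumptions on the internal metric or its evolution, are due to Steinhardt--Wesley \cite{SW} and Obied--Ooguri--Spodyneiko--Vafa \cite{OOSV}. To our knowledge, two questions have remained open for the general metric \eqref{eq:metric}: how fast $a$ can grow, and whether an event horizon is possible without decompactification.

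The answers are governed by the quadratic polynomial
\begin{equation}\label{eq:P}
P_\beta(\nu)=m(\beta-1)^2+\frac{\nu^2}{n}-\Bigl(1-\frac{\nu}{m-1}\Bigr)\bigl(\nu-m(\beta-1)\bigr).
\end{equation}
For $\beta>1$ it has a real root exactly when
\begin{equation}\label{eq:betastar}
\beta\le\beta_*:=1+\frac{n(m-1)}{m(n+2m-2)+2\sqrt{m(m-1)N(N-1)}},
\end{equation}
and in that case its smaller root $\nu_\beta$ is positive (Lemma \ref{lem:P}). Table \ref{tab} lists $\beta_*$ and the corresponding equation of state $w_*=-1+2/(m\beta_*)$ for a four-dimensional universe.

\begin{table}[h]\centering
\begin{tabular}{c|ccccc}
$n$&$1$&$2$&$6$&$7$&$\to\infty$\\\hline
$\beta_*$&$1.063$&$1.100$&$1.168$&$1.176$&$1.253$\\
$w_*$&$-0.373$&$-0.394$&$-0.429$&$-0.433$&$-0.468$
\end{tabular}
\caption{The critical exponent for $m=3$}\label{tab}
\end{table}

Our main theorem divides the growth rates into three ranges.

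\begin{theorem}\label{thm:main}
Fix $m\ge2$, $n\ge1$ and $\beta>0$. Consider cosmological compactifications with $T=\infty$ that satisfy the SEC.
\begin{enumerate}
\item If $\beta\le1$, there is one with $a=t^\beta$ and with $h_t$ independent of $t$.
\item If $1<\beta\le\beta_*$, there is one with $t^\beta=O(a)$ and $\Vol(h_t)=O(t^\nu)$ as $t\to\infty$ if and only if $\nu\ge\nu_\beta$.
\item If $\beta>\beta_*$, there is none with $t^\beta=O(a)$.
\end{enumerate}
\end{theorem}

The existence statements come from power-law metrics of the kind found in \cite{RT1}. The new content is that no inhomogeneous metric does better, whatever $(B,b)$ and $F$ are. Part (3) excludes every asymptotically de Sitter universe, for instance the $\Lambda$CDM scale factor $\sinh^{2/3}t$.

The second theorem makes no assumption on the form of $a$. It shows that the conclusion of Townsend's conjecture follows from the SEC whenever the internal volume stays bounded. The third shows that all these obstructions are asymptotic.

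\begin{theorem}\label{thm:horizon}
Let $g$ be a cosmological compactification that satisfies the SEC. Assume $\limsup_{t\to T}a(t)=\infty$ and $\chi<\infty$. Then $T=\infty$, and
\[
\liminf_{t\to\infty}\;t^{\beta_*-1}\chi(t)>0,\qquad
\limsup_{t\to\infty}\;\chi(t)^m\Vol(h_t)>0 .
\]
In particular $\Vol(h_t)$ is unbounded.
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $a$ be a smooth positive function on a compact interval. Let $(B,b)$ have Ricci curvature bounded below, and let $h$ be any Riemannian metric on $F$. Then there is a function $\Omega$ such that, for all large constants $L$, the metric \eqref{eq:metric} with $h_t=L^2h$ satisfies \eqref{eq:frame} and the SEC.
\end{theorem}

By Theorem \ref{thm:finite}, averaging the SEC over $F$ cannot yield a differential inequality for $a$ alone. We work instead along maximizing timelike geodesics, where the Raychaudhuri equation has the same form as in the homogeneous case. The main task is to find enough long geodesics of this kind without assuming completeness.

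Section \ref{sec:reduced} reduces the problem to a spacetime with compact Cauchy surfaces. Section \ref{sec:log} analyses the Raychaudhuri inequality. In Section \ref{sec:ray} we construct a complete timelike ray, and in Section \ref{sec:integral} we integrate over geodesics aimed at distant points of this ray. Theorems \ref{thm:main} and \ref{thm:horizon} are proved in Section \ref{sec:rate}, and Theorem \ref{thm:finite} in Section \ref{sec:finite}.

\section{The reduced spacetime}\label{sec:reduced}
Let $g$ be a cosmological compactification that satisfies the SEC. Put
\[
Z=I\times F,\qquad \check g=-\Omega^2dt^2+h_t,\qquad f=a\Omega ,
\]
and orient $Z$ in time by $\partial_t$. Then $g=\check g+f^2b$ is a warped product. For a timelike vector $X$ tangent to $Z$ we therefore have \cite[Chapter 7]{ON}
\begin{equation}\label{eq:warped}
0\le\Ric^g(X,X)=\Ric^{\check g}(X,X)-\frac mf\Hess^{\check g}f(X,X).
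\end{equation}

Fix $t_0\in I$, and set $\Sigma=\{t_0\}\times F$ and $Z_t=[t_0,t]\times F$. Since $d\mu^{\check g}=\Omega\,dt\,d\mu^{h_t}$,
\begin{equation}\label{eq:integrals}
\int_{Z_t}\Omega^{m-2}d\mu^{\check g}=v\,(t-t_0),\qquad
\int_{Z_t}\frac{d\mu^{\check g}}f=\mathcal V(t):=\int_{t_0}^t\frac{\Vol(h_{t'})}{a(t')}\,dt' .
\end{equation}
We regard $t$, and $\chi$ if it is finite, as functions on $Z$. Along a future directed timelike curve with proper time $\tau$,
\begin{equation}\label{eq:clock}
\frac{dt}{d\tau}\ge\frac1\Omega,\qquad -\frac{d\chi}{d\tau}\ge\frac1f .
\end{equation}

Because $F$ is compact, causal curves have bounded coordinate speed over compact subintervals of $I$. Hence $Z$ is globally hyperbolic, and $t\to T$ along every future inextendible causal curve. Let $d$ be the Lorentzian distance of $Z$. We use the following standard facts; see \cite{BEE,ON} and, for the measure of the cut locus, \cite{ES,TG}. Timelike geodesics are future directed and have unit speed.

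\begin{itemize}
\item[(F1)] The function $d$ is finite and continuous and satisfies the reverse triangle inequality. Causally related points are joined by a maximizing geodesic. A maximizing causal curve is, up to parametrization, an unbroken geodesic.
\item[(F2)] Every point in the future of $\Sigma$ is the endpoint of a geodesic that maximizes the distance from $\Sigma$. Such a geodesic is normal to $\Sigma$, and the Jacobian $J$ of the normal exponential map is positive before its endpoint.
\item[(F3)] For $q\in Z$ there is an open subset $O_q$ of full measure in the chronological past $I^-(q)$ on which $d(\cdot,q)$ is smooth. Every $z\in O_q$ is joined to $q$ by a unique maximizing geodesic $\sigma_z$, which stays in $O_q$ until it reaches $q$. These geodesics are the integral curves of the unit vector field $\grad d(\cdot,q)$.
\end{itemize}

In the situation of (F3), let $J=J_z(\tau)$ be the Jacobian of the flow map $z\mapsto\sigma_z(\tau)$ with respect to $d\mu^{\check g}$. In both situations $J(0)=1$.

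\begin{lemma}\label{lem:ray}
Along a geodesic as in \textup{(F2)} or \textup{(F3)}, before its endpoint, the functions $x=\log f$ and $y=\log J$ of proper time satisfy
\begin{equation}\label{eq:ode}
mx''+y''+m(x')^2+\frac{(y')^2}{n}\le0 .
\end{equation}
\end{lemma}

\begin{proof}
In both cases the geodesic belongs to a hypersurface orthogonal congruence with expansion $y'$. If $X$ is its tangent vector, the Raychaudhuri equation in dimension $n+1$ gives $y''+(y')^2/n\le-\Ric^{\check g}(X,X)$. By \eqref{eq:warped}, $\Ric^{\check g}(X,X)\ge mf''/f=mx''+m(x')^2$.
\end{proof}

\section{Change to logarithmic time}\label{sec:log}
On a long interval, \eqref{eq:ode} constrains the average growth exponents of $f$ and $J$.

\begin{lemma}\label{lem:ode}
Let $x,y$ satisfy \eqref{eq:ode} on $(0,\ell)$, and let $0<\tau_0<\tau_1\le\ell/2$. Put
\[
s=\log(\tau_1/\tau_0),\qquad \rho=x(\tau_1)-x(\tau_0)-s,\qquad j=y(\tau_1)-y(\tau_0).
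\]
Then, with a constant $C$ depending only on $m$ and $n$,
\begin{align}
&m\rho^2+j^2/n\le s\,(j-m\rho+2N),\label{eq:quad}\\
&\lvert x(\tau_1)-x(\tau_0)\rvert+\lvert y(\tau_1)-y(\tau_0)\rvert\le C(1+s),\label{eq:osc}\\
&(mx+y)(\tau_1)\ge(mx+y)(\tau_0)-N\log2 .\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
Let $\Theta=mx'+y'$. The Cauchy--Schwarz inequality and \eqref{eq:ode} give $\Theta'+\Theta^2/N\le0$. So $\exp((mx+y)/N)$ is positive and concave on $(0,\ell)$, which implies
\[
-\frac{N}{\ell-\tau}\le\Theta(\tau)\le\frac N\tau .
\]
This proves \eqref{eq:mono}, and shows that $\lvert\tau\Theta\rvert\le N$ on $(0,\ell/2]$.

Put $\xi=\tau x'-1$ and $\zeta=\tau y'$. In these variables \eqref{eq:ode} reads
\[
m\xi^2+\zeta^2/n\le\zeta-m\xi-\tau(\tau\Theta)' .
\]
Integrate over $[\tau_0,\tau_1]$ against $d\tau/\tau$. This measure has mass $s$, and the integrals of $\xi$ and $\zeta$ are $\rho$ and $j$. The left side thus contributes at least $(m\rho^2+j^2/n)/s$, and the right side at most $j-m\rho+2N$. This is \eqref{eq:quad}. Completing squares, we obtain
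\[
m\Bigl(\rho+\frac s2\Bigr)^2+\frac1n\Bigl(j-\frac{ns}2\Bigr)^2\le\frac{Ns^2}{4}+2Ns ,
\]
and \eqref{eq:osc} follows.
\end{proof}

\begin{lemma}\label{lem:P}
Let $\beta>1$. Then $P_\beta$ has a real root if and only if $\beta\le\beta_*$. In this case $0<\nu_\beta<(m-1)\beta$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:P}, we get
\begin{equation}\label{eq:Pexp}
P_\beta(\nu)=\frac{N-1}{n(m-1)}\,\nu^2-\frac{m\beta-1}{m-1}\,\nu+m\beta(\beta-1).
\end{equation}
Write $\beta=1+(m-1)/\kappa$ with $\kappa>0$. The discriminant is a positive multiple of
\[
n\kappa^2-2m(n+2m-2)\kappa+nm^2-4m(m-1)(N-1).
\]
This expression is negative at $\kappa=0$. Its positive zero is
\[
\frac1n\Bigl(m(n+2m-2)+2\sqrt{m(m-1)N(N-1)}\Bigr),
\]
which gives \eqref{eq:betastar}. The coefficients in \eqref{eq:Pexp} alternate in sign, so real roots are positive. The smaller one is at most their mean, and this mean is less than $(m\beta-1)/2<(m-1)\beta$.
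\end{proof}

\section{A complete timelike ray}\label{sec:ray}
In this section and the next we assume the hypotheses of Theorem \ref{thm:horizon}. Thus $a$ is unbounded and $\chi(t)\to0$ as $t\to T$.

\begin{lemma}\label{lem:unbounded}
The function $d(\Sigma,\cdot)$ is unbounded on $Z$.
\end{lemma}

\begin{proof}
Suppose it is bounded. Along the geodesics of (F2), the function $mx'+y'$ is nonincreasing by \eqref{eq:ode}. Its initial values are bounded because $\Sigma$ is compact. So $f^mJ$ is uniformly bounded along these geodesics, which have bounded length and cover the future of $\Sigma$. The area formula gives
\begin{equation}\label{eq:finitevol}
\int_{\{t>t_0\}}f^m\,d\mu^{\check g}<\infty .
\end{equation}

We now use null geodesics of $g$ to bound $a$. In the conformal time $\eta=-\chi$ we have $g=f^2(-d\eta^2+b)+h_t$. Define a function $A$ on $Z$ by $f^{m-1}d\mu^{h_t}=A\,d\mu_0$, where $d\mu_0=d\mu^{h_{t_0}}$. Let $\varphi$ be the signed distance from a small hypersurface of $B$. For small $\varepsilon\in(0,\chi(t_0))$ there is an integral curve $c\colon[-\varepsilon,0]\to B$ of $\grad^b\varphi$ near which $\varphi$ is smooth. The vector field
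\[
K=-\grad^g(\eta-\varphi)=f^{-2}(\partial_\eta+\grad^b\varphi)
\]
is a null gradient. Since $d\mu^g=f^2A\,d\eta\,d\mu^b\,d\mu_0$, its divergence is
\[
\dv^gK=f^{-2}\bigl(\partial_\eta\log A+\Delta^b\varphi\bigr).
\]
By the null Raychaudhuri equation and $\Ric^g(K,K)\ge0$, this divergence is nonincreasing along each curve $\eta\mapsto(\eta,c(\eta),p)$ with $p\in F$. It is bounded at $\eta=-\varepsilon$ uniformly in $p$. Hence
\[
\partial_\eta A\le Cf^2A+CA\qquad\text{on }[-\varepsilon,0)\times F
\]
for some $C>0$. Integrate over $F$. By \eqref{eq:frame} we have $\int_FA\,d\mu_0=va^{m-1}$. Moreover $f^2A\,d\eta\,d\mu_0=f^md\mu^{\check g}$ has finite mass by \eqref{eq:finitevol}. Gronwall's inequality on $[-\varepsilon,0)$ now shows that $a$ is bounded as $t\to T$, a contradiction.
\end{proof}

A limit of long maximizing geodesics can in general be incomplete. Here the event horizon prevents this.

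\begin{proposition}\label{prop:ray}
There is a timelike geodesic $\gamma\colon[0,\infty)\to Z$ with $\gamma(0)\in\Sigma$ and $d(\gamma(0),\gamma(\tau))=\tau$ for all $\tau\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:unbounded} there are geodesics $\gamma_i$ as in (F2) whose lengths tend to infinity. After passing to a subsequence, $\gamma_i'(0)$ converges to a unit normal of $\Sigma$. Let $\gamma\colon[0,\bar\tau)\to Z$ be the inextendible geodesic with this initial vector. Then $\gamma_i\to\gamma$ on compact subintervals of $[0,\bar\tau)$, and $\gamma$ is maximizing by the continuity of $d$.

Suppose $\bar\tau<\infty$. The numbers $f(\gamma_i(\bar\tau/2))$ converge. By \eqref{eq:osc} there is a constant $C$ such that $f\circ\gamma_i\le C$ on $[\bar\tau,\bar\tau+1]$ for all large $i$. By \eqref{eq:clock}, for $\tau\le\bar\tau$,
\[
\chi(\gamma_i(\tau))\ge\int_{\bar\tau}^{\bar\tau+1}\frac{d\tau'}{f(\gamma_i(\tau'))}\ge\frac1C .
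\]
So $\chi\circ\gamma\ge1/C$ on $[0,\bar\tau)$. But $\gamma$ is future inextendible, and hence $\chi\circ\gamma\to0$. Therefore $\bar\tau=\infty$.
\end{proof}

The next lemma is a form of the timelike co-ray property from the proof of the Lorentzian splitting theorem (Eschenburg \cite{Es}, Galloway--Horta \cite{GH}). We include the argument.

\begin{lemma}\label{lem:coray}
There are a relatively compact open neighborhood $U\subset I^-(\gamma(2))\cap\{t>t_0\}$ of $\gamma(1)$ and constants $\ell_0\ge8$ and $C_0$ with the following property. If $\ell\ge\ell_0$, then every maximizing geodesic $\sigma$ from a point of $U$ to $\gamma(\ell+2)$ has length greater than $\ell$, and $\lvert\log f\circ\sigma\rvert\le C_0$ on $[0,1]$.
\end{lemma}

\begin{proof}
For $z\in I^-(\gamma(2))$ we have $d(z,\gamma(\ell+2))\ge d(z,\gamma(2))+\ell>\ell$. Now let $z_i\to\gamma(1)$ and $\ell_i\to\infty$, and let $\sigma_i$ be maximizing from $z_i$ to $\gamma(\ell_i+2)$. It suffices to show that a subsequence of $\sigma_i'(0)$ converges to $\gamma'(1)$, because then $\sigma_i|_{[0,1]}\to\gamma|_{[1,2]}$.

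Rescale $\sigma_i'(0)$ to a unit vector $V_i$ of an auxiliary Riemannian metric. We may assume that $V_i$ converges to a causal vector $V\neq0$. For a small fixed $\varepsilon>0$, the points $z_i'=\exp(\varepsilon V_i)$ converge to $z'=\exp(\varepsilon V)$. They lie on $\sigma_i$ for large $i$, since $t(\gamma(\ell_i+2))\to T$. Writing $\lvert\cdot\rvert$ for the Lorentzian length of a causal vector, we have
\begin{align*}
\ell_i+2&\ge d(\gamma(0),z_i')+d(z_i',\gamma(\ell_i+2))\\
&\ge d(\gamma(0),z_i')+d(z_i,\gamma(2))+\ell_i-\varepsilon\lvert V_i\rvert .
\end{align*}
In the limit, $d(\gamma(0),z')\le1+\varepsilon\lvert V\rvert$. The right side is the length of the broken geodesic from $\gamma(0)$ through $\gamma(1)$ to $z'$. So this curve is maximizing and has no corner. Hence $V$ is a positive multiple of $\gamma'(1)$, and $\sigma_i'(0)\to\gamma'(1)$.
\end{proof}

\section{Integral estimates}\label{sec:integral}
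Let $\ell\ge\ell_0$, $q=\gamma(\ell+2)$ and $U'=U\cap O_q$. Then $U'$ has full measure in $U$. Let $\delta<\infty$ be the supremum of $d$ on $U\times U$. The following estimate is in the spirit of the segment inequality of Cheeger--Colding \cite{CC}.

\begin{lemma}\label{lem:segment}
For every measurable $\phi\ge0$ on $Z$,
\[
\int_{U'}\int_0^\ell\phi(\sigma_z(\tau))\,J_z(\tau)\,d\tau\,d\mu^{\check g}(z)\le\delta\int_Z\phi\,d\mu^{\check g}.
\]
\end{lemma}

\begin{proof}
For each $\tau\in[0,\ell]$, the flow map $z\mapsto\sigma_z(\tau)$ is a diffeomorphism from $U'$ onto an open set $U_\tau$. So the left side equals $\int_0^\ell\int_{U_\tau}\phi\,d\mu^{\check g}\,d\tau$. If $\sigma_z(\tau)=\sigma_{z'}(\tau')$ with $\tau\ge\tau'$, then $z'=\sigma_z(\tau-\tau')$, whence $\tau-\tau'\le\delta$. Thus a given point lies in $U_\tau$ only for $\tau$ in a set of measure at most $\delta$. The claim follows from Fubini's theorem.
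\end{proof}

We combine this with Lemma \ref{lem:ode} to obtain the central estimate.

\begin{proposition}\label{prop:key}
There is a constant $C_1$ with the following property. For all $t\in(t_0,T)$ and all $r$ with $0<r\le-\log\chi(t)-C_1$, there are numbers $s>0$ and $j$ such that
\begin{align}
mr^2+j^2/n&\le s\,(j-mr),\label{eq:k1}\\
s+j/(m-1)&\le\log(t-t_0)+C_1,\label{eq:k2}\\
j-r&\le\log\mathcal V(t)+C_1 .\label{eq:k3}
\end{align}
\end{proposition}

\begin{proof}
Below, $C$ denotes positive constants independent of $t$, $r$ and $\ell$. Put $r'=r+2N/m$, and choose $\ell\ge\ell_0$ so large that
\begin{equation}\label{eq:ell}
e^{-C_0-r'}\log(\ell/8)>\chi(t_0).
\end{equation}
Apply Lemma \ref{lem:segment} to the function
\[
\phi=\frac{\Omega^{m-2}}{v(t-t_0)}+\frac1{f\,\mathcal V(t)}\quad\text{on }Z_t,\qquad\phi=0\quad\text{elsewhere},
\]
whose integral is $2$ by \eqref{eq:integrals}. We obtain a point $z\in U'$ such that, along $\sigma=\sigma_z$ and with $E=\{\tau\in[0,\ell]\mid\sigma(\tau)\in Z_t\}$,
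\begin{equation}\label{eq:good}
\int_E\Omega^{m-2}J\,d\tau\le C(t-t_0),\qquad\int_E\frac Jf\,d\tau\le C\,\mathcal V(t).
\end{equation}
By \eqref{eq:clock} we also have $\int_E\Omega^{-1}d\tau\le t-t_0$. Since
\[
J^{\frac1{m-1}}=\bigl(\Omega^{m-2}J\bigr)^{\frac1{m-1}}\bigl(\Omega^{-1}\bigr)^{\frac{m-2}{m-1}}\le\Omega^{m-2}J+\Omega^{-1},
\]
it follows that
\begin{equation}\label{eq:good2}
\int_EJ^{\frac1{m-1}}\,d\tau\le C(t-t_0).
\end{equation}

Let $x=\log f$ and $y=\log J$ along $\sigma$. By Lemma \ref{lem:coray}, $\lvert x\rvert\le C_0$ on $[0,1]$. As $y(0)=0$, inequality \eqref{eq:mono} with $\tau_0\to0$ and $\tau_1=1$ gives $y(1)\ge-C$.

There is a time $\tau_*\in(1,\ell/8]$ with
\[
x(\tau_*)-x(1)-\log\tau_*=r' .
\]
Otherwise $f\le e^{C_0+r'}\tau$ on $[1,\ell/8]$, and \eqref{eq:clock} would contradict \eqref{eq:ell}. Put $s=\log\tau_*$ and $j=y(\tau_*)-y(1)$. Then \eqref{eq:quad} gives
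\[
m(r')^2+j^2/n\le s\,(j-mr'+2N)=s\,(j-mr),
\]
which implies \eqref{eq:k1}.

By \eqref{eq:osc} and the bounds at $\tau=1$,
\begin{equation}\label{eq:dyadic}
f\le Ce^r\tau_*\quad\text{and}\quad J\ge e^j/C\qquad\text{on }[\tau_*,4\tau_*].
\end{equation}
Hence \eqref{eq:clock} yields
\[
\chi(\sigma(2\tau_*))\ge\int_{2\tau_*}^{4\tau_*}\frac{d\tau}f\ge\frac{e^{-r}}C\ge\frac{e^{C_1}}{C}\,\chi(t)\ge\chi(t),
\]
provided $C_1$ is large. This means that $[\tau_*,2\tau_*]\subset E$. Restrict \eqref{eq:good2} and the second integral in \eqref{eq:good} to this interval, and insert \eqref{eq:dyadic}. We get
\[
\tau_*e^{j/(m-1)}\le C(t-t_0),\qquad e^{j-r}\le C\,\mathcal V(t).
\]
These are \eqref{eq:k2} and \eqref{eq:k3} for large $C_1$.
\end{proof}

\section{The expansion rate of a compactification}\label{sec:rate}
We first rewrite the conclusion of Proposition \ref{prop:key} in terms of $P_\beta$. Put $\Lambda=\log(t-t_0)+C_1$. By \eqref{eq:k1} we have $j>mr>0$, and then $\Lambda>0$ by \eqref{eq:k2}. Substitute $s\le\Lambda-j/(m-1)$ into \eqref{eq:k1} and divide by $\Lambda^2$. This gives
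\begin{equation}\label{eq:final}
P_{1+r/\Lambda}\,(j/\Lambda)\le0,\qquad j>mr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:horizon}]
For $t$ close to $T$, take $r=-\log\chi(t)-C_1>0$. By \eqref{eq:final} the polynomial $P_{1+r/\Lambda}$ has a real root. So $r\le(\beta_*-1)\Lambda$ by Lemma \ref{lem:P}, that is,
\[
\chi(t)\ge c\,(t-t_0)^{1-\beta_*}
\]
for some $c>0$. Since $\chi(t)\to0$, this forces $T=\infty$, and it proves the first inequality.

From $j>mr$ and \eqref{eq:k3} we get $\mathcal V(t)\ge c\,\chi(t)^{1-m}$ for large $t$, with another $c>0$. On the other hand $d\mathcal V=-\Vol(h_t)\,d\chi$. If $\chi^m\Vol(h_t)$ tended to zero, integration would give $\mathcal V=o(\chi^{1-m})$. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\beta>1$ and $t^\beta=O(a)$. Then $\chi(t)=O(t^{1-\beta})$, so Theorem \ref{thm:horizon} applies and gives $\beta\le\beta_*$. This is (3).

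Suppose in addition that $\Vol(h_t)=O(t^\nu)$. Then
\[
\log\mathcal V(t)\le\bigl(\max\{\nu-\beta+1,0\}+o(1)\bigr)\log t .
\]
For a suitable constant $C$ and large $t$, we may apply Proposition \ref{prop:key} with $r=(\beta-1)\log t-C$. Then $1+r/\Lambda\to\beta$ as $t\to\infty$. By \eqref{eq:final}, the numbers $j/\Lambda$ are bounded, and any limit point $\bar\nu$ satisfies $P_\beta(\bar\nu)\le0$ and $\bar\nu\ge m(\beta-1)$. Now \eqref{eq:k3} gives
\[
0<\bar\nu-\beta+1\le\max\{\nu-\beta+1,0\}.
\]
Hence $\nu\ge\bar\nu\ge\nu_\beta$. This is the necessity in (2).

For the examples, let $b$ be flat and let $(F,h)$ be a flat torus. On $I=(0,\infty)$ consider
\begin{equation}\label{eq:example}
g=t^{-\frac{2\nu}{m-1}}\bigl(-dt^2+t^{2\beta}b\bigr)+t^{\frac{2\nu}n}h .
\end{equation}
It satisfies \eqref{eq:frame}, with $a=t^\beta$ and $\Vol(h_t)=t^\nu\Vol(h)$. Its Ricci tensor is diagonal in the obvious orthonormal frame. Up to the common factor $(t\Omega)^{-2}$, the entries in the directions of $\partial_t$, $B$ and $F$ are
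\[
R_0=-P_\beta(\nu),\qquad R_B=\Bigl(\beta-\frac\nu{m-1}\Bigr)(m\beta-1),\qquad R_F=\frac\nu n(m\beta-1).
\]
The SEC holds if and only if $R_0$, $R_0+R_B$ and $R_0+R_F$ are nonnegative. For $0<\beta\le1$ and $\nu=0$ we have $R_0=m\beta(1-\beta)$, $R_0+R_B=(m-1)\beta$ and $R_F=0$. This proves (1). For $1<\beta\le\beta_*$ and $\nu=\nu_\beta$ we have $R_0=0$, and $R_B,R_F>0$ by Lemma \ref{lem:P}. This completes the proof of (2).
\end{proof}

\begin{remark}
The metrics \eqref{eq:example} with $\nu=\nu_\beta$ show that both exponents in Theorem \ref{thm:horizon} are optimal. For the first, take $\beta=\beta_*$. For the second, note that $\nu_\beta/(\beta-1)\to m$ as $\beta\to1$. These metrics also satisfy the dominant energy condition, because their Ricci tensors are diagonal with nonnegative entries. So imposing that condition as well does not change $\beta_*$ or $\nu_\beta$.
\end{remark}

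\begin{remark}
The proof uses no field equations beyond the SEC, and we make no claim that \eqref{eq:example} solves the equations of a particular supergravity theory. It does use that $F$ is closed and that $g$ is smooth for every $t<T$. Singular sources such as orientifold planes are therefore not covered.
\end{remark}

\section{Compactifications over a finite time interval}\label{sec:finite}
On a compact interval, different parts of $F$ can dominate the integral \eqref{eq:frame} at different times. In this way $a$ can be prescribed, although the universe over each point of $F$ decelerates.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\eta=\int dt/a$, which ranges over a compact interval $S$. A prime now denotes $\partial/\partial\eta$. We look for a function $x$ on $S\times F$ such that
\[
g=e^{2x}(-d\eta^2+b)+L^2h,\qquad\Omega=e^x/a,
\]
has the required properties.

Choose a smooth $\psi\colon F\to\R$ such that a neighborhood of $S$ consists of regular values attained by $\psi$. One gets such a function from any nonconstant one by an affine change of its values. For $\lambda>0$, define $x$ by
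\[
e^{(m-1)x}=\frac{a^{m-1}e^{\lambda(\eta\psi-\psi^2/2)}}{Y(\eta)},\qquad
Y(\eta)=\int_Fe^{\lambda(\eta\psi-\psi^2/2)}\,d\mu^h .
\]
Then \eqref{eq:frame} holds with $v=L^n$, and
\[
(m-1)x''=(m-1)(\log a)''-\lambda^2\Var_\eta(\psi).
\]
The variance is taken with respect to the probability measure proportional to $e^{-\lambda(\psi-\eta)^2/2}d\mu^h$. The finite measure $\psi_*\mu^h$ has a smooth positive density near $S$. So Laplace's method gives $\lambda\Var_\eta(\psi)\to1$ as $\lambda\to\infty$, uniformly for $\eta\in S$. Take $k\ge0$ with $\Ric^b\ge-kb$, and fix $\lambda$ so large that $-(m-1)x''\ge k+1$.

For $p\in F$ let $g_p=e^{2x(\cdot,p)}(-d\eta^2+b)$. If $V=\partial_\eta+\xi$, where $\xi$ is tangent to $B$ and $\lvert\xi\rvert_b\le1$, then
\begin{align*}
\Ric^{g_p}(V,V)&=-mx''+\bigl(x''+(m-1)(x')^2\bigr)\lvert\xi\rvert_b^2+\Ric^b(\xi,\xi)\\
&\ge-(m-1)x''-k\ge1 .
\end{align*}
The metric $g$ is a twisted product with base $(F,L^2h)$. For $W$ tangent to $F$, the curvature formulas for twisted products (cf.\ \cite{FGKU}) give
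\begin{align*}
\Ric^g(V,V)&=\Ric^{g_p}(V,V)-L^{-2}\bigl(\Delta^hx+(m+1)\lvert\grad^hx\rvert_h^2\bigr)g(V,V),\\
\Ric^g(V,W)&=-m\,W(x'),\\
\Ric^g(W,W)&=\Ric^h(W,W)-(m+1)\bigl(\Hess^hx(W,W)+W(x)^2\bigr).
\end{align*}
Every causal vector of $g$ is a multiple of some $V+W$ with $\lvert\xi\rvert_b\le1$ and $\lvert W\rvert_h\le e^x/L$. The function $x$ is smooth on the compact set $S\times F$ and does not depend on $L$. Hence $\Ric^g(V+W,V+W)\ge1-C/L$ for $L\ge1$, and this is positive for large $L$.
\end{proof}

In particular, the SEC allows an exact de Sitter phase of any finite duration, with a static Ricci-flat internal metric. By \eqref{eq:pointwise}, such examples with flat $b$ cannot satisfy the pointwise version of the Einstein frame condition. Their internal space is very large. We do not know whether the duration of such a phase can be bounded when the internal diameter is small compared with the Hubble radius.

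\end{document}
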